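\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptionA}{Assumption A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hd}{{\mathbb H^d}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Id}{\mathbf 1}
\newcommand{\Ord}{\mathcal O}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfk}{\mathsf k}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
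\DeclareMathOperator{\sech}{sech}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A convergent expansion for the critical threshold of stretched-out hyperbolic random connection models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For stretched-out random connection models (RCMs) on hyperbolic space, we express the critical intensity exactly through an absolutely convergent series over $2$-connected graphs, and bound the error of truncating it. This identifies the leading correction to the critical mean degree for every such model, and gives an expansion to all orders for the Boolean disc RCM. For that model we also find the first correction to every $L^p\to L^p$ threshold, $1\leq p\leq 2$. At $p=2$ the threshold is asymptotically twice its branching process value.
\end{abstract}

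\section{Introduction}

When the edges of a percolation model are long, its clusters resemble branching processes, and the mean degree at criticality should be close to $1$. Penrose \cite{Pen93} proved this for spread-out percolation on $\mathbb Z^d$, and van der Hofstad and Sakai \cite{HofSak05} found the first correction when $d>6$. For nearest-neighbour percolation in high dimensions there is an asymptotic expansion to all orders \cite{HofSla05}, which is expected to diverge.

Dickson \cite{Dic25} studied the corresponding question for stretched-out random connection models on the hyperbolic space $\Hd$. Let $\varphi$ be the adjacency function, let $a$ be its integral, and let $\ell_m=\varphi^{\star m}(o,o)/a^{m-1}$ be the normalised loop of length $m$. The main theorem of that paper \cite[Theorem~7.5]{Dic25} states that
\begin{equation}\label{eq:Dickson}
a\lc=1+\ell_3+\tfrac32\ell_4+\Ord\left(\ell_3^2+\ell_4^2+\Omega+\mathcal E+\beta^N\right)
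\end{equation}
for each fixed $N$. Here $\Omega$ is the sum of $\ell_5$, $\ell_6$ and two other diagrams, $\mathcal E$ comes from estimating a spectral radius, and $\beta^N$ bounds the tail of a lace expansion. The error is not shown in general to be smaller than $\ell_3+\frac32\ell_4$, and for the Boolean disc RCM it is as large as $\ell_4$.

Under the same assumption, we replace \eqref{eq:Dickson} by an exact formula. We prove that $z=a\lc$ solves $z=1+\Psi(z)$, where $\Psi(z)=\ell_3z^2+\ldots$ is an explicit power series whose radius of convergence tends to infinity. We then go on to the thresholds $\lambda_{p\to p}$, which include $\lc$ as the case $p=1$. The asymptotics of $\lambda_{2\to2}$ were raised as a further problem in \cite[Section~2.3]{Dic25}.

\paragraph{Notation.} The symbols $\Ord$, $o$ and $\sim$ refer to the limit $L\to\infty$ unless stated otherwise, and $f\asymp g$ means that $f/g$ is bounded above and below by positive constants. The dimension $d\geq2$ is fixed, and $\kappa:=d-1$. A graph $H$ has $|H|$ vertices, and $H[V]$ is the subgraph induced on $V$. We write $K_4^-$ for $K_4$ with one edge removed.

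\section{The Model and the Results}

\subsection{The Model}

\paragraph{Hyperbolic space.} Let $\Hd$ have curvature $-1$, origin $o$ and Riemannian volume $\mu$, and let $B_r(x)$ denote its balls. The sphere of radius $r$ has area $\mathfrak S_{d-1}(\sinh r)^\kappa$, where $\mathfrak S_{d-1}$ is the area of the unit sphere in $\mathbb R^d$. We regard a function $g(r)$ of the distance also as the kernel $g(x,y)=g(\dist(x,y))$, and as the function $g(o,\cdot)$ on $\Hd$. Convolution with respect to $\mu$ is denoted by $\star$.

\paragraph{Random connection model.} Let $\varphi=\varphi_L\colon[0,\infty)\to[0,1]$ be measurable. We usually suppress the index $L>0$. The vertices of the random graph $\xi$ form a Poisson process $\eta$ with intensity measure $\lambda\mu$, and each pair $x,y$ is joined independently with probability $\varphi(x,y)$. Superscripts on $\xi$ indicate added deterministic vertices. Let $\tau_\lambda(x,y)$ be the probability that $x$ and $y$ are connected in $\xi^{x,y}$, and let $\chi(\lambda)$ be the mean size of the cluster $\mathcal C$ of $o$ in $\xi^o$. Write $\Phi$ and $\Tcal_\lambda$ for the integral operators on $L^p(\mu)$ with kernels $\varphi$ and $\tau_\lambda$, and set
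\[
a:=\norm{\Phi}_{1\to1}=\int\varphi\,\dd\mu,\qquad \nu:=\frac\mu a,\qquad \rho:=\frac{\norm{\Phi}_{2\to2}}a,\qquad f:=\frac{\varphi^{\star2}}a,\qquad \ell_m:=\frac{\varphi^{\star m}(o,o)}{a^{m-1}}.
\]

\paragraph{Critical intensities.} The critical intensity $\lc$ is the infimum of the $\lambda$ for which $\xi$ almost surely has an infinite cluster. Thus $a\lc$ is the critical mean degree. Following \cite{Hut19,Dic24}, we also define
\[
\lambda_{p\to p}:=\inf\left\{\lambda\geq0\colon\norm{\Tcal_\lambda}_{p\to p}=\infty\right\}.
\]
By duality it is enough to consider $1\leq p\leq2$.

\subsection{Results}

We begin with the two examples studied in \cite{Dic25}. The \emph{Boolean disc RCM} has $\varphi_L(r)=\Id\{r<L\}$. For this model $\ell_3$ is the probability that two independent uniform points of $B_L(o)$ are within distance $L$ of each other. Put
\[
\gamma:=\frac{2^d}{d-1}\frac{\mathfrak S_{d-2}}{\mathfrak S_{d-1}}=\frac{\Gamma(1+\kappa)}{\Gamma(1+\kappa/2)^2}.
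\]

\begin{theorem}\label{thm:Boolean}
For the Boolean disc RCM there are rational numbers $0<q_1<q_2<\ldots\to\infty$ and polynomials $P_i$ such that, for every $J>0$,
\begin{equation}\label{eq:allorders}
\mu(B_L(o))\lc=1+\sum_{q_i\leq J}P_i(L)\e^{-q_iL}+o\left(\e^{-JL}\right).
\end{equation}
Moreover $\ell_3\sim2\gamma\e^{-\kappa L/2}$, and
\begin{equation}\label{eq:BooleanSecond}
\mu(B_L(o))\lc=1+\ell_3-\tfrac12\kappa\gamma^2L\e^{-\kappa L}+\Ord\left(\e^{-\kappa L}\right).
\end{equation}
In particular,
\[
\mu(B_L(o))\lc=\begin{cases}1+\frac8\pi\e^{-L/2}-\frac8{\pi^2}L\e^{-L}+\Ord(\e^{-L})&\colon d=2,\\[2pt] 1+4\e^{-L}-10L\e^{-2L}+\Ord(\e^{-2L})&\colon d=3.\end{cases}
\]
\end{theorem}

\begin{remark}
The first coefficient is printed as $4\gamma$ in \cite[Theorem~2.2]{Dic25}. An extra factor $2$ enters there when the volume of a spherical segment is evaluated, and this does not affect \eqref{eq:Dickson}. We obtain $2\gamma$ from the exact formula \eqref{eq:lens}.
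\end{remark}

\begin{theorem}\label{thm:BooleanLp}
Fix $p\in[1,2]$ and let $\theta:=\kappa\left(\frac1p-\frac12\right)$. For the Boolean disc RCM,
\begin{equation}\label{eq:BooleanLp}
\norm{\Phi}_{p\to p}\lambda_{p\to p}=1+\left(\frac2p\cdot\frac{\Gamma(1+\kappa/p)}{\Gamma(1+\theta)\Gamma(1+\kappa/2)}+o(1)\right)\e^{-\theta L}.
\end{equation}
In particular $\norm{\Phi}_{2\to2}\lambda_{2\to2}\to2$, and $\lambda_{2\to2}\sim\kappa\,\mathfrak S_{d-2}^{-1}L^{-1}\e^{-\kappa L/2}$.
\end{theorem}

The next result identifies the error term of \cite[Theorem~2.4]{Dic25} for the heat kernel RCM with $\varphi_L(o,o)=1$.

\begin{theorem}\label{thm:heat}
Let $d=3$ and $\varphi_L(r)=\frac r{\sinh r}\e^{-r^2/(2L)}$, so that $a=(2\pi L)^{3/2}\e^{L/2}$. Then
\[
a\lc=1+\frac{\e^{-L}}{3\sqrt3}+\left(\frac3{16}-\frac{7\pi^5}{32}(2\pi L)^{-3/2}+\Ord\left(L^{-5/2}\right)\right)\e^{-3L/2}.
\]
\end{theorem}

Our general results on $\lc$ need only the assumption made in \cite{Dic25}.

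\begin{assumptionA}
We have $0<a<\infty$ for all $L$, and $\int_{B_R(o)}\varphi_L\,\dd\mu=o(a)$ for every fixed $R$.
\end{assumptionA}

\begin{theorem}\label{thm:explicit}
Let $\psi(u):=(1-u)^2\e^{-u}-1+3u-\frac72u^2$, and let $I(\cdot)$ be the graph integral defined in \eqref{eq:I} below. Under Assumption~A,
\begin{equation}\label{eq:explicit}
a\lc=1+\ell_3+\tfrac32\ell_4+2\ell_3^2-\tfrac72I(K_4^-)+I(K_4)+\int(1-\varphi)\psi(f)\,\dd\nu+\Ord(\ell_3\ell_4+\ell_5+\ell_6).
\end{equation}
The error is $\Ord(\rho\ell_4)=o(\ell_4)$. Furthermore,
\begin{equation}\label{eq:sharp}
a\lc-1\sim\ell_3+\tfrac32\ell_4.
\end{equation}
\end{theorem}

In our notation $\Omega=I(K_4^-)+\int f^3\dd\nu+\ell_5+\ell_6$. Since $\psi(u)=\Ord(u^3)$ on $[0,1]$ and $I(K_4)\leq I(K_4^-)$, formula \eqref{eq:explicit} contains \eqref{eq:Dickson} with $\mathcal E$ and $\beta^N$ deleted. It is a truncation of the following expansion.

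\begin{definition}\label{def:series}
For a connected graph $F$ on $\{1,\ldots,n\}$ let
\begin{equation}\label{eq:I}
I(F):=\int\prod_{ij\in E(F)}\varphi(x_i,x_j)\,\nu(\dd x_2)\cdots\nu(\dd x_n),\qquad x_1=o.
\end{equation}
Define $I^*(F)$ in the same way, with an additional factor $1-\varphi(x_i,x_j)$ for each non-edge. Under Bernoulli bond percolation on $F$ with parameter $q$, the expected number of ordered pairs of distinct connected vertices is a polynomial in $q$. Let $\omega(F)$ be its coefficient of $q^{|E(F)|}$. Let $\omega^*(H)$ be the sum of $\omega(F)$ over the $2$-connected spanning subgraphs $F$ of $H$. Set
\begin{equation}\label{eq:Psi}
\Psi(z):=-\sum_H\frac{\omega^*(H)I^*(H)}{|\Aut H|}z^{|H|-1},
\end{equation}
where $H$ runs over the isomorphism classes of $2$-connected graphs (so $|H|\geq3$). Let $\Psi_N$ be the same sum restricted to graphs with no cycle longer than $N$.
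\end{definition}

Since $I(F)$ is the sum of $I^*(H)$ over the graphs $H\supset F$ on the same vertex set, we can also write
\begin{equation}\label{eq:bn}
\Psi(z)=\sum_{n\geq2}b_nz^n,\qquad b_n=-\sum_{\substack{F\ 2\text{-connected}\\|F|=n+1}}\frac{\omega(F)I(F)}{|\Aut F|}.
\end{equation}

\begin{theorem}[Convergent expansion]\label{thm:main}
There is a universal $c>0$ such that, under Assumption~A, the following hold for sufficiently large $L$.
\begin{enumerate}
\item The series \eqref{eq:Psi} converges absolutely for $|z|\leq c\log(1/\rho)$, and this radius tends to infinity with $L$.
\item For all $\lambda<\lc$ we have $\chi(\lambda)^{-1}=1-a\lambda+\Psi(a\lambda)$. The number $a\lc$ is the unique solution of $z=1+\Psi(z)$ in $|z|\leq2$, and it is given by the absolutely convergent series
\begin{equation}\label{eq:Lagrange}
a\lc=1+\sum_{j\geq1}\frac1{j!}\,\frac{\dd^{j-1}}{\dd z^{j-1}}\Psi(z)^j\Big|_{z=1}.
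\end{equation}
\item Fix $N\geq2$. The equation $z=1+\Psi_N(z)$ has a unique solution $z_N$ in $|z|\leq2$, and
\[
a\lc=z_N+\Ord(\ell_{N+1}+\ell_{N+2})=z_N+\Ord\left(\rho^{N-1}\right),
\]
with implied constants depending only on $N$.
\end{enumerate}
\end{theorem}

Our last result extends the limit $a\lc\to1$ to other values of $p$. It shows that the factor $2$ in Theorem~\ref{thm:BooleanLp} is the largest possible. For $p=1$ its hypothesis would be Assumption~A.

\begin{prop}\label{prop:Lp}
Fix $p\in(1,2]$. Suppose that $0<a<\infty$ for all $L$, and that $\int_{B_R(o)}\varphi_L\,\dd\mu=o(\norm\Phi_{p\to p})$ for every fixed $R$. If $p<2$ then $\norm\Phi_{p\to p}\lambda_{p\to p}\to1$. If $p=2$ then $1\leq\norm\Phi_{2\to2}\lambda_{2\to2}\leq2+o(1)$.
\end{prop}

\subsection{Background and Discussion}

The closest earlier work is \cite{Dic25}. It builds on the lace expansion for the RCM \cite{HHLM19}, on the high-dimensional Euclidean expansion \cite{DicHey25}, and on the spherical transform estimates of \cite{Dic24}.

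As a formal series, \eqref{eq:bn} is not new: it is the integrated density expansion of the direct-connectedness function of Coniglio, De Angelis and Forlani \cite{CDF77}. Passing from $I$ to $I^*$ is the device that Ree and Hoover \cite{ReeHoo64} used for the virial series. In Euclidean space, Last and Ziesche \cite{LasZie17} constructed the direct-connectedness function throughout the subcritical phase, and Jansen, Kolesnikov and Matzke \cite{JKM20} proved the convergence of a resummed graphical expansion at small intensity. What we add is convergence at $\lc$ and far beyond it, with remainders controlled by single loops.

The proof borrows two classical ideas. One is covering a chain by intervals, as in the lace expansion of Brydges and Spencer \cite{BrySpe85}. The other is an ear decomposition in which the short ears come last; compare \cite{CSS01}. Hyperbolic geometry enters the convergence proof only through its symmetry and through the smallness of $\rho$. In Euclidean space $\rho=1$, so the argument does not apply there.

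Proposition~\ref{prop:Lp} uses the second moment method on oriented paths, in the tradition of \cite{CoxDur83}. Restricting to monotone paths also costs a factor $2$ in one-dimensional long-range percolation, where the loss is expected to be an artefact \cite{Ami26}. For the Boolean disc RCM at $p=2$ the loss is real, because a path that descends and then ascends in the half-space model has a shortcut. Since $\lambda_{2\to2}$ is a lower bound for the uniqueness threshold $\lambda_{\mathrm u}$ \cite{Dic24}, Theorem~\ref{thm:BooleanLp} asymptotically doubles the bound $\lambda_{\mathrm u}\geq\norm\Phi_{2\to2}^{-1}$ for this model.

We do not determine the asymptotics of $\lambda_{\mathrm u}$, or the full set of exponents $q_i$. We also make no claim that the rearranged series \eqref{eq:allorders} converges.

\subsection{Outline of the Paper and the Argument}

Section~\ref{sec:prelim} collects preliminary facts. In Section~\ref{sec:algebra} we derive the formal identity for $1/\chi$, and bound the weight of a graph by the number of ways of cutting it into a chain of blocks. Section~\ref{sec:counting} contains the main estimate, which shows that such chains are rarely $2$-connected. Theorem~\ref{thm:main} is proved in Section~\ref{sec:threshold}, Theorem~\ref{thm:explicit} in Section~\ref{sec:first}, and Theorems~\ref{thm:Boolean} and~\ref{thm:heat} in Section~\ref{sec:models}. Section~\ref{sec:Lp} treats $p>1$ by a separate argument.

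\section{Preliminaries}\label{sec:prelim}

\paragraph{Mecke's formula and symmetry.} The expectation of a sum over $n$-tuples of distinct points of $\eta$ equals the integral against $(\lambda\mu)^{\otimes n}$ of the expectation with those points added \cite[Chapter~4]{LasPen17}. We also use the following symmetry. If a non-negative isometry invariant function of $n$ points is integrated with one point fixed at $o$, then the result does not depend on which point is fixed. This holds because any two points are exchanged by an isometry. In particular $I(F)=1$ for every tree $F$.

\paragraph{The spherical transform.} Let $Q$ be the spherical function with parameter $0$. It satisfies $0<Q(r)\leq C(1+r)\e^{-\kappa r/2}$, and $\rho=\int\varphi Q\,\dd\nu$; see \cite{Dic24} and \cite[Lemma~6.4]{Dic25}. Hence Assumption~A implies $\rho\to0$. The spherical functions appearing in the inversion formula \cite{Hel94} are bounded in modulus by $Q$. Inversion and Plancherel's identity therefore give
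\begin{equation}\label{eq:Q}
g^{\star2}\leq\norm g_{L^2(\mu)}^2\,Q\quad\text{for radial }g\geq0,\qquad\qquad\varphi^{\star n}\leq a^{n-1}\rho^{n-2}Q\quad\text{for }n\geq2.
\end{equation}

\paragraph{Loops.} The operator $P:=\Phi/a$ is self-adjoint on $L^2(\nu)$, with kernel $\varphi$ and norm $\rho\leq1$. We have $\ell_m=\langle\varphi,P^{m-2}\varphi\rangle_\nu$ and $\ell_2\leq1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:loops}
\ell_m\leq\rho^{m-j}\ell_j\ \ (j\text{ even},\ 2\leq j\leq m),\qquad\ell_m\leq\rho^{m-2},\qquad\ell_3^2\leq\ell_4,\qquad\ell_4^2\leq\ell_6.
\end{equation}
One of $N+1$ and $N+2$ is even. So if $A\geq1$ and $A\rho\leq\frac12$, then
\begin{equation}\label{eq:looptail}
\sum_{m>N}A^m\ell_m\leq3A^{N+2}(\ell_{N+1}+\ell_{N+2}).
\end{equation}

\begin{lemma}\label{lem:subcritical}
Under Assumption~A and for large $L$, the function $\chi$ is finite and real analytic on $(0,\lc)$, and $\chi(\lambda)\to\infty$ as $\lambda\nearrow\lc$. Also $\lc=\lambda_{1\to1}$.
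\end{lemma}

\begin{proof}
Everything except analyticity is \cite[Lemmas~4.1 and~5.1]{Dic25}. For analyticity we follow Kesten \cite{Kes81}. By \cite[Theorem~1.1]{CheLas25}, for an RCM on any state space, the cluster size has a finite exponential moment at every intensity below the threshold for a uniformly bounded mean. This applies at every $\lambda<\lc$. By Mecke's formula, $\Pb_\lambda(|\mathcal C|=n)=\lambda^{n-1}\int\e^{-\lambda v}\,m_n(\dd v)$, where $m_n$ is a measure on $[0,na]$ that does not depend on $\lambda$. Moving $\lambda$ a distance $\delta$ in the complex plane increases the modulus of this expression by a factor of at most $(1+\delta/\lambda)^n\e^{\delta an}$. Hence $\sum_nn\Pb_\lambda(|\mathcal C|=n)$ converges uniformly on a complex neighbourhood of each $\lambda\in(0,\lc)$.
\end{proof}

\section{A Block Expansion for the Mean Cluster Size}\label{sec:algebra}

A \emph{block} is a graph that is either a single edge or $2$-connected. We work with isomorphism invariant functions $g(H;x,y)$ of a finite graph with two distinct marked vertices, which vanish when $H$ is disconnected. Define an associative product by
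\[
(g*g')(H;x,y):=\sum g(H[V];x,u)\,g'(H[V'];u,y).
\]
The sum is over $V\cup V'=V(H)$ with $V\cap V'=\{u\}$, $x\in V\setminus\{u\}$ and $y\in V'\setminus\{u\}$. Edges between $V\setminus\{u\}$ and $V'\setminus\{u\}$ are allowed, and are ignored.

Given points $x_1=o,x_2,\ldots,x_n$, let $\xi_n$ be the graph on $\{1,\ldots,n\}$ with independent edges of probabilities $\varphi(x_i,x_j)$. Define the power series
\begin{equation}\label{eq:hat}
\widehat g(z):=\sum_{n\geq2}\frac{z^{n-1}}{n!}\int\E\sum_{i\neq j}g(\xi_n;i,j)\,\dd\nu^{n-1}=\sum_{n\geq2}\frac{z^{n-1}}{(n-2)!}\int\E\,g(\xi_n;1,2)\,\dd\nu^{n-1}.
\end{equation}
The two induced graphs in a term of $g*g'$ are independent and share only one point. Their integrals therefore factorise, and
\begin{equation}\label{eq:mult}
\widehat{g*g'}=\widehat g\cdot\widehat{g'}.
\end{equation}

Next let
\[
w(F;x,y):=\sum_{A\subset E(F)}(-1)^{|E(F)\setminus A|}\,\Id\{A\text{ connects }x\text{ to }y\}.
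\]
This is the coefficient of $q^{|E(F)|}$ in the probability that bond percolation on $F$ connects $x$ to $y$. Thus $\omega(F)=\sum_{x\neq y}w(F;x,y)$. We need three functions of $(H;x,y)$:
\begin{itemize}
\item $\sft$ is the sum of $w(F;x,y)$ over the connected spanning subgraphs $F$ of $H$;
\item $\sfk$ is the same sum over the spanning subgraphs that are blocks;
\item $\sfs$ is the indicator that $H$ is a block in which every vertex lies on an induced path from $x$ to $y$.
\end{itemize}
Comparing \eqref{eq:Psi} with \eqref{eq:hat} gives $\widehat\sfk(z)=z-\Psi(z)$.

\begin{lemma}\label{lem:algebra}
We have $\sft=\sum_{r\geq1}\sfk^{*r}$ and
\begin{equation}\label{eq:kbound}
|\sfk(H;x,y)|\leq4^{|H|-1}\sum_{r\geq1}\sfs^{*r}(H;x,y).
\end{equation}
Moreover, $\chi(\lambda)=1+\widehat\sft(a\lambda)$ whenever $a\lambda<1/(2\e)$.
\end{lemma}

\begin{proof}
If some edge of $F$ lies on no self-avoiding path from $x$ to $y$, then the terms of $w(F;x,y)$ cancel in pairs. So a connected $F$ with $w\neq0$ consists of blocks joined in series from $x$ to $y$. This decomposition is unique, and $w$ is multiplicative over it. This proves $\sft=\sum_r\sfk^{*r}$. The sum is finite for each $H$, so it can be inverted to give
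\begin{equation}\label{eq:invert}
\sfk=\sum_{j\geq1}(-1)^{j-1}\sft^{*j}.
\end{equation}

M\"obius inversion over edge sets, grouped by their vertex sets, gives
\begin{equation}\label{eq:mobius}
\Id\{x\text{ is connected to }y\text{ in }H\}=\sum_{V\ni x,y}\sft(H[V];x,y).
\end{equation}
Inverting again, now over vertex sets,
\[
\sft(H;x,y)=\sum_{V\ni x,y}(-1)^{|H|-|V|}\Id\{x\text{ is connected to }y\text{ in }H[V]\}.
\]
Hence $|\sft|\leq2^{|H|-1}$. Shortest paths are induced, so the terms cancel in pairs unless every vertex of $H$ lies on an induced path from $x$ to $y$. In that case the blocks of $H$ lie in series, and each of them has $\sfs=1$. Therefore $|\sft|\leq2^{|H|-1}\sum_r\sfs^{*r}$. Insert this bound in \eqref{eq:invert}. The exponent $|H|-1$ is additive under $*$, and $r\leq|H|-1$ has $2^{r-1}$ compositions. This gives \eqref{eq:kbound}.

If $a\lambda<1$ then $\mathcal C$ is finite, by comparison with a branching process. Sum \eqref{eq:mobius} over $y\in\mathcal C\setminus\{o\}$ and apply Mecke's formula. This gives $\chi=1+\widehat\sft(a\lambda)$, provided the sum converges absolutely. It does so for $a\lambda<1/(2\e)$, because $\int\Pb(\xi_n\text{ is connected})\,\dd\nu^{n-1}\leq n^{n-2}$ by Cayley's formula.
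\end{proof}

\section{Bounding the Expansion Coefficients}\label{sec:counting}

\subsection{Blocks Containing a Given Set}

In this subsection $\eta$ has intensity measure $\nu$. Let $S\subset\Hd$ be finite with $|S|\geq2$. Call a finite set $U\subset\eta$ \emph{anchored} at $S$ if $\xi^S[S\cup U]$ becomes a block when all pairs in $S$ are joined. In particular, the remaining vertices of any block containing $S$ are anchored at $S$.

We explore an anchored set $U$ by growing a list $s_1,s_2,\ldots$, which initially enumerates $S$. At step $t=1,2,\ldots$, call a path an \emph{ear} if it has at least two vertices, all its vertices are unlisted vertices of $U$, and both its ends have a neighbour in $\{s_1,\ldots,s_t\}$. Choose a maximal family of disjoint ears, and append their vertices to the list. Stop if the list now has only $t$ entries. All choices and orderings are made by a fixed measurable rule. Let $U'$ be the part of $U$ that is eventually listed, and let $U'':=U\setminus U'$.

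Every vertex of $U'$ is connected to $S$ within $S\cup U'$. Moreover,
\begin{equation}\label{eq:independent}
\text{no two vertices of }U''\text{ are adjacent.}
\end{equation}
Indeed, by Menger's theorem two adjacent vertices of $U''$ would have disjoint paths to the final list. These would yield an ear, contradicting maximality at the last step. It follows that each vertex of $U''$ has a neighbour in the final list.

\begin{lemma}\label{lem:ears}
Let $\alpha,\alpha_1\geq1$ satisfy $(\alpha_1\e^{\alpha+1})^2\rho\leq\frac12$. Then
\[
\E\sum_{U\text{ anchored at }S}\alpha_1^{|U'|}\alpha^{|U''|}\leq\e^{(\alpha+1)|S|}.
\]
\end{lemma}

\begin{proof}
Given a list, let $h_t(v):=1-\prod_{i\leq t}(1-\varphi(s_i,v))$, with $h_0=0$. Then $\int h_t^2\,\dd\nu\leq\int h_t\,\dd\nu\leq t$. With $A:=\alpha_1\e^{\alpha+1}$, the hypothesis gives
\[
\Lambda_t:=\sum_{j\geq2}A^j\langle h_t,P^{j-1}h_t\rangle_\nu\leq\frac{A^2\rho}{1-A\rho}\,t\leq t.
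\]

By maximality at step $t-1$, an ear chosen at step $t$ does not have both ends adjacent to $\{s_1,\ldots,s_{t-1}\}$. Given points $v_1,\ldots,v_j$, the probability that they form a path whose ends are both adjacent to $\{s_1,\ldots,s_t\}$, but not both to $\{s_1,\ldots,s_{t-1}\}$, is
\[
\big(h_t(v_1)h_t(v_j)-h_{t-1}(v_1)h_{t-1}(v_j)\big)\prod_{i<j}\varphi(v_i,v_{i+1}).
\]
Let $\sigma_t$ be the measure on tuples $\mathbf v$ of all lengths $|\mathbf v|=j\geq2$ that has this density with respect to $\nu^j$. Then
\[
\int A^{|\mathbf v|}\sigma_t(\dd\mathbf v)=\Lambda_t-\Lambda_{t-1}.
\]

The set $U$ is determined by the successive families of ears together with $U''$. The above events for different ears depend on disjoint sets of pairs, and so do the events that the vertices of $U''$ are adjacent to the final list. By Mecke's formula, the expectation in the lemma is therefore at most $Z_0(S)$, where for a list $\mathbf s$ of length $q$ and $1\leq t\leq q$,
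\begin{align*}
Z_q(\mathbf s)&=\exp\Big(\alpha\int h_q\,\dd\nu\Big),\\
Z_{t-1}(\mathbf s)&=\sum_{k\geq0}\frac1{k!}\int Z_t(\mathbf s,\mathbf v_1,\ldots,\mathbf v_k)\prod_{i=1}^k\alpha_1^{|\mathbf v_i|}\sigma_t(\dd\mathbf v_i).
\end{align*}
Here the $\mathbf v_i$ are appended in the order given by the rule. The recursion is understood as the increasing limit of the versions in which only a bounded number of further steps is allowed.

We claim that $Z_t(\mathbf s)\leq\exp((\alpha+1)q-\Lambda_t)$, and argue by induction on the number of steps allowed. For $t=q$ the claim holds because $\Lambda_q\leq q$ and $\int h_q\,\dd\nu\leq q$. For the inductive step, note that $\Lambda_t$ depends only on $s_1,\ldots,s_t$. Hence
\[
Z_{t-1}(\mathbf s)\leq\e^{(\alpha+1)q-\Lambda_t}\sum_{k\geq0}\frac{(\Lambda_t-\Lambda_{t-1})^k}{k!}=\e^{(\alpha+1)q-\Lambda_{t-1}}.
\]
Since $\Lambda_0=0$, the lemma follows.
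\end{proof}

\subsection{Chains of Blocks}

The function $\sfs^{*r}(H;x,y)$ counts \emph{chains} of length $r$. A chain is a sequence $V_1,\ldots,V_r$ covering $V(H)$, with $V_i\cap V_{i+1}=\{u_i\}$ and all other intersections empty, such that $u_0=x,u_1,\ldots,u_r=y$ are distinct and $\sfs(H[V_i];u_{i-1},u_i)=1$ for each $i$.

For $i<j$, call the integer interval $[i,j]$ \emph{closed} if $H$ has an edge between $V_i\setminus\{u_i\}$ and $V_j\setminus\{u_{j-1}\}$. Its \emph{length} is $j-i+1$. Only $u_1,\ldots,u_{r-1}$ can be cut vertices of $H$, and so
\begin{equation}\label{eq:cover}
H\text{ is a block}\iff\text{every pair }\{i,i+1\}\subset[1,r]\text{ lies in a closed interval.}
\end{equation}
For $r\geq2$, let $\sfc_r(H;x,y)$ count the chains of length $r$ in which $[1,r]$ is closed. For $N\geq2$, let $\sfb_N$ be the indicator that $H$ is a block with a cycle longer than $N$.

\begin{lemma}\label{lem:cycles}
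Let $\alpha\geq1$ and $M:=2\alpha\e^{2\alpha+1}$. If $M^2\rho\leq\frac12$, then
\[
\widehat{\sfb_N}(\alpha)\leq\sum_{m>N}M^m\ell_m,\qquad\widehat{\sfc_r}(\alpha)\leq\sum_{m>r}M^{2m}\ell_m.
\]
\end{lemma}

\begin{proof}
Use the first expression in \eqref{eq:hat}. There are $n(n-1)\leq2^n$ choices for the marked vertices, so we may forget them and give each vertex the weight $2\alpha$.

For $\sfb_N$, select a cycle with $m>N$ vertices. The other vertices are anchored at it, and this event does not involve the edges of the cycle. Summing over them gives at most $\e^{(2\alpha+1)m}$, by Lemma~\ref{lem:ears} with both weights equal to $2\alpha$. Integrating over the cycle then gives $(2\alpha)^m\ell_m$.

For $\sfc_r$, select an edge $vv'$ that closes $[1,r]$. Select paths from $v$ to $u_1$ in $V_1$, from $u_{i-1}$ to $u_i$ in $V_i$ for $1<i<r$, and from $u_{r-1}$ to $v'$ in $V_r$. Let these have $j_1,\ldots,j_r\geq1$ edges. Together with $vv'$ they form a cycle with $m=1+\sum j_i>r$ vertices. The rest of $V_i$ is anchored at the $i$th path, and these $r$ events are independent of each other and of the edges of the cycle. Lemma~\ref{lem:ears} bounds their total weight by $\prod_i\e^{(2\alpha+1)(j_i+1)}\leq\e^{2(2\alpha+1)m}$. There are at most $2^m$ choices for $(j_i)$, and $2\cdot2\alpha\cdot\e^{2(2\alpha+1)}\leq M^2$.
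\end{proof}

\begin{prop}\label{prop:tail}
For each $N\geq2$ there is a constant $C_N$, depending only on $N$, such that if $\alpha\geq1$ and $\rho\leq\e^{-C_N\alpha}$, then
\begin{equation}\label{eq:tail}
\sum_{r\geq1}\widehat{\sfb_N\,\sfs^{*r}}(\alpha)\leq\e^{C_N\alpha}(\ell_{N+1}+\ell_{N+2}).
\end{equation}
\end{prop}

\begin{proof}
Let $M$ be as in Lemma~\ref{lem:cycles}, and note that $8\alpha\leq M\leq\e^{4\alpha}$. We may assume $\rho\leq\frac18M^{-12}$.

\emph{Step 1: cutting a chain into pieces.} Suppose that a family of intervals covers $[1,r]$. Choose a longest member, and then repeatedly choose a longest member disjoint from those already chosen. Every member meets a chosen interval that is at least as long as itself, so the chosen intervals have total length at least $r/3$. The chosen intervals and the remaining single indices cut the chain into \emph{pieces}.

Assign the function $\sfs$ to a single index, and $\sfc_l$ to a closed interval of length $l$. The number of chains with a given sequence of pieces is at most the $*$-product of the assigned functions. By \eqref{eq:mult}, their contribution is at most the product of the transforms at $\alpha$. We now multiply the weight of each single index by $M^{-1}$, and the weight of each chosen interval of length $l$ by $M^{2l}$. This cannot decrease the product, because the number of single indices is at most twice the total length of the chosen intervals.

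We have $\widehat\sfs(\alpha)\leq\alpha+\widehat{\sfb_2}(\alpha)\leq2\alpha$, so a single index now has weight at most $\frac14$. For closed intervals, Lemma~\ref{lem:cycles} gives
\begin{equation}\label{eq:pieces}
\sum_{l\geq n}M^{2l}\,\widehat{\sfc_l}(\alpha)\leq\sum_{m>n}M^{4m}\ell_m\qquad(n\geq2).
\end{equation}
For $n=2$ this is at most $2M^{12}\rho\leq\frac14$. Hence the total weight of all finite sequences of pieces, including the empty one, is at most $2$.

We now split the chains counted in \eqref{eq:tail} into two classes.

\emph{Step 2: some closed interval has length at least $N$.} By \eqref{eq:cover} the closed intervals cover $[1,r]$. Apply Step~1 to them. The first chosen interval has length at least $N$, and the pieces on each side of it contribute a factor of at most $2$. By \eqref{eq:pieces}, these chains contribute at most $4\sum_{m>N}M^{4m}\ell_m$.

\emph{Step 3: all closed intervals have length less than $N$.} We claim that there is a $j\leq N^2+N$ such that $H_j:=H[V_1\cup\ldots\cup V_j]$ is a block with a cycle longer than $N$, and no closed interval is longer than $[1,j]$.

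If $r\leq N^2+N$, take $j=r$. Otherwise, choose for each $i\leq N^2$ a closed interval containing $\{i,i+1\}$, and let $j$ be the largest of their right endpoints. Then $N^2<j\leq N^2+N$, and $H_j$ is a block by \eqref{eq:cover}. The index $\min\{i\colon v\in V_i\}$ changes by at most $N$ along an edge, so $x$ and $u_j$ are at graph distance at least $N$. A cycle of $H_j$ through both of them has length at least $2N$. This proves the claim.

Apply Step~1 to the closed intervals together with $[1,j]$. Choose $[1,j]$ first, and assign to it the function $\sfb_N\,\sfs^{*j}$. A chain of length $j$ is determined by saying, for each vertex other than $x$, which single $V_i$ or consecutive pair contains it. Thus $\sfs^{*j}\leq(2j)^{|H|-1}$, and these chains contribute at most
\[
2\sum_{j\leq N^2+N}M^{2j}\,\widehat{\sfb_N}(2j\alpha).
\]
Bound this by Lemma~\ref{lem:cycles}, with $2j\alpha$ in place of $\alpha$. If $C_N$ is large enough, \eqref{eq:looptail} now turns the bounds of Steps~2 and~3 into \eqref{eq:tail}.
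\end{proof}

\section{Characterising the Percolation Threshold}\label{sec:threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $2$-connected $H$ we have $\omega^*(H)=\sum_{x\neq y}\sfk(H;x,y)$. Let $R\geq1$ and $\rho\leq\e^{-4C_NR}$. Then \eqref{eq:kbound} and Proposition~\ref{prop:tail} with $\alpha=4R$ give
\begin{equation}\label{eq:absolute}
\sum_{H\text{ with a cycle longer than }N}\frac{|\omega^*(H)|\,I^*(H)}{|\Aut H|}R^{|H|-1}\leq\e^{4C_NR}(\ell_{N+1}+\ell_{N+2}).
\end{equation}
For $N=2$ the sum includes every $2$-connected graph. Since $\rho\to0$, this proves part~1.

Taking $R=3$ shows that $\Psi$ and all the $\Psi_N$ are $\Ord(\rho)$ on $|z|\leq3$. By Cauchy's estimate, for large $L$ the maps $1+\Psi$ and $1+\Psi_N$ are contractions of the disc $|z|\leq2$, with Lipschitz constant $\Ord(\rho)$. They have unique fixed points $z_*$ and $z_N$, which are real and equal to $1+\Ord(\rho)$.

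By Lemma~\ref{lem:algebra} and \eqref{eq:mult}, $(1+\widehat\sft)(1-\widehat\sfk)=1$ as power series. Hence
\[
\chi(\lambda)\big(1-a\lambda+\Psi(a\lambda)\big)=1
\]
for small $\lambda$. By Lemma~\ref{lem:subcritical}, this identity extends to all $\lambda<\min\{\lc,2/a\}$. It cannot hold at $a\lambda=z_*$, so $a\lc\leq z_*<2$. Since $\chi$ diverges as $\lambda\nearrow\lc$, the second factor vanishes at $\lc$. Therefore $a\lc=z_*$.

Formula \eqref{eq:Lagrange} is Lagrange's theorem for the disc $|z-1|\leq1$, on which $|\Psi|<1$. By Cauchy's estimate its $j$th term has modulus at most $\sup_{|z|\leq2}|\Psi(z)|^j$. This proves part~2.

Finally, contractivity gives $|z_*-z_N|\leq2\sup_{|z|\leq2}|\Psi(z)-\Psi_N(z)|$. Part~3 now follows from \eqref{eq:absolute} and \eqref{eq:loops}.
\end{proof}

\section{Evaluating the First Terms}\label{sec:first}

\begin{lemma}\label{lem:Psi4}
Uniformly for $|z|\leq2$,
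\[
\Psi_4(z)=\ell_3z^2+\left(\tfrac32\ell_4-\tfrac72I(K_4^-)+I(K_4)\right)z^3+z\int(1-\varphi)\psi(zf)\,\dd\nu+\Ord(\ell_5).
\]
\end{lemma}

\begin{proof}
On a cycle, $w=-1$ for every pair of vertices. On $K_4^-$, $w=2$ for the non-adjacent pair and $w=1$ for the other five pairs. On $K_4$, $w=-2$. So for the triangle, the $4$-cycle, $K_4^-$ and $K_4$, the values of $\omega$ are $-6,-12,14,-24$. The automorphism groups have orders $6,8,4,24$. Formula \eqref{eq:bn} now gives the first two coefficients.

Next let $H$ be $2$-connected, with $|H|\geq5$ and no cycle longer than $4$. Each vertex outside a longest cycle has two paths to distinct vertices of that cycle, disjoint apart from their start. So a longest cycle has length $4$, and each outside vertex is adjacent to two opposite vertices of it. All outside vertices use the same opposite pair, since otherwise there would be a $6$-cycle. Call this pair the poles. An edge between two of the $k\geq3$ other vertices would create a $5$-cycle. Thus $H$ is $K_{2,k}$ or $K_{1,1,k}$, according to whether the poles are adjacent.

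Put $\epsilon=-1$ for $K_{2,k}$ and $\epsilon=1$ for $K_{1,1,k}$. Let $R_j(q)$ be the probability that bond percolation connects the poles when only $j\geq1$ of the other vertices are kept. Its leading coefficient is $\epsilon(-1)^j$. The connection probabilities for two poles, for a pole and another vertex, and for two other vertices are respectively
\[
R_k,\qquad q+(1-q)qR_{k-1},\qquad R_{k-2}(2q-q^2)^2+(1-R_{k-2})(2q^2-q^4).
\]
Hence $\omega=\epsilon(-1)^k\big(2+4k+2k(k-1)\big)=2\epsilon(-1)^k(k^2+k+1)$.

The graph $K_{2,k}$ has no proper $2$-connected spanning subgraph, and the only such subgraph of $K_{1,1,k}$ is $K_{2,k}$. So $\omega^*(K_{2,k})=\omega(K_{2,k})$ and $\omega^*(K_{1,1,k})=0$. Also $|\Aut K_{2,k}|=2\,k!$. An edge between non-poles creates a $5$-cycle, and so
\[
0\leq\int(1-\varphi)f^k\,\dd\nu-I^*(K_{2,k})\leq\binom k2\ell_5.
\]
The lemma follows because $\sum_{k\geq3}(k^2+k+1)(-u)^k/k!=\psi(u)$.
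\end{proof}

To deduce \eqref{eq:sharp} we need one further consequence of the geometry.

\begin{lemma}\label{lem:cube}
Under Assumption~A, $\int f^3\,\dd\nu=o(\ell_4)$.
\end{lemma}

\begin{proof}
Recall that $\ell_4=\int f^2\dd\nu$ and $f\leq1$. Let $T$ be the distance from $o$ of a point with law $\varphi\,\dd\nu$. Then $T\to\infty$ in probability. By the cosine rule, $f(r)=\E\varphi(T')$, where
\[
\cosh T'=\cosh T\cosh r-Y\sinh T\sinh r
\]
and $Y$ is independent of $T$ with density $c_d(1-y^2)^{(d-3)/2}$ on $(-1,1)$. Given $T$, the density of $T'$ at $t\in(|T-r|,T+r)$ is
\begin{equation}\label{eq:density}
c_d(1-y^2)^{(d-3)/2}\frac{\sinh t}{\sinh T\sinh r},
\end{equation}
where $y$ is the value of $Y$ corresponding to $t$.

Fix $\varepsilon>0$. By \eqref{eq:Q} we can choose $R_0\geq1$, independent of $L$, with $f\leq\varepsilon$ on $[R_0,\infty)$. Fix $R\geq R_0+2$ and put
\[
D:=\E\Big[\Id\{T\geq R\}\int_{T-R_0}^{T+R_0}\varphi(t)\,\dd t\Big].
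\]
The constants below depend only on $\varepsilon$ and $d$.

First let $r\leq R_0$. Choose $\delta>0$ with $\Pb(|Y|>1-\delta)\leq\varepsilon/4$, and take $L$ so large that $\Pb(T<R)\leq\varepsilon/4$. Off these two events \eqref{eq:density} is at most $C/r$, so $f(r)\leq\varepsilon/2+CD/r$. Thus $\{f>\varepsilon\}$ lies in a ball of radius $\min\{R_0,2CD/\varepsilon\}$. Since $d\geq2$, this gives $\mu(f>\varepsilon)\leq C'D^2$.

Now let $R_0+1\leq r\leq R\leq T$ and $|t-T|\leq R_0$. Then
\[
1-y=\frac{\cosh t-\cosh(T-r)}{\sinh T\sinh r}\asymp\e^{-r},\qquad1+y=\frac{\cosh(T+r)-\cosh t}{\sinh T\sinh r}\asymp1,
\]
so \eqref{eq:density} is at least $c\,\e^{-\kappa r/2}$. Hence $f(r)\geq cD\e^{-\kappa r/2}$ for $R_0+1\leq r\leq R$, and $\int f^2\dd\mu\geq c'D^2(R-R_0-1)$. For large $L$ we conclude that
\[
\int f^3\dd\mu\leq\varepsilon\int f^2\dd\mu+\mu(f>\varepsilon)\leq\Big(\varepsilon+\frac{C'}{c'(R-R_0-1)}\Big)\int f^2\dd\mu.
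\]
Let $R\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $G(z)$ be the sum of the second and third terms in Lemma~\ref{lem:Psi4}. Both $G$ and $G'$ are $\Ord(\ell_4)$ on $[0,2]$. By Theorem~\ref{thm:main} and \eqref{eq:absolute}, $z=a\lc$ satisfies
\[
z=1+\ell_3z^2+G(z)+\Ord(\ell_5+\ell_6).
\]
This gives first $z=1+\Ord(\ell_3+\ell_4)$, and then $z=1+\ell_3+\Ord(\ell_4)$ because $\ell_3^2\leq\ell_4$. Substituting once more, and using $\ell_4^2\leq\ell_6$, we get
\[
z=1+\ell_3+2\ell_3^2+G(1)+\Ord(\ell_3\ell_4+\ell_5+\ell_6).
\]
This is \eqref{eq:explicit}. The error is $\Ord(\rho\ell_4)$ by \eqref{eq:loops}.

By Lemma~\ref{lem:cube}, the term containing $\psi$ is $o(\ell_4)$, and
\[
I(K_4)\leq I(K_4^-)=\int\varphi f^2\,\dd\nu\leq\Big(\ell_3\int f^3\,\dd\nu\Big)^{1/2}=o(\ell_3+\ell_4).
\]
Since also $\ell_3^2\leq\rho\ell_3$, we obtain \eqref{eq:sharp}.
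\end{proof}

\section{Calculations for Specific Models}\label{sec:models}

In both models $a\to\infty$, so Assumption~A holds.

\subsection{Heat Kernel RCM}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
The function $\varphi/a$ is the heat kernel at time $L$. The semigroup property gives
\[
\ell_m=m^{-3/2}\e^{-(m-1)L/2},\qquad f(r)=2^{-3/2}\e^{-L/2}\frac r{\sinh r}\e^{-r^2/(4L)}.
\]
In \eqref{eq:explicit}, the term $\ell_3^2$, the term containing $\psi$ and the error are therefore $\Ord(\e^{-2L})$. Since $\int_0^\infty r^3/\sinh r\,\dd r=\pi^4/8$,
\[
I(K_4^-)=\frac{\pi\e^{-L}}{2a}\int_0^\infty\frac{r^3\e^{-r^2/L}}{\sinh r}\,\dd r=\frac{\pi^5\e^{-L}}{16a}\left(1+\Ord(L^{-1})\right).
\]

It remains to bound $I(K_4)$. Here $\varphi\leq Q=r/\sinh r$, and $Q\in L^u(\mu)$ for all $u>2$. By H\"older's inequality and \eqref{eq:Q} with $g=Q^{3/2}$,
\[
\int\prod_{i=1}^3Q(x_i,x_4)\,\mu(\dd x_4)\leq C\prod_{i<j\leq3}Q(x_i,x_j)^{1/3}.
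\]
Applying \eqref{eq:Q} with $g=Q^{4/3}$ then gives $a^3I(K_4)\leq C'\int Q^{7/3}\dd\mu<\infty$. So $I(K_4)=\Ord(L^{-9/2}\e^{-3L/2})$, and the theorem follows.
\end{proof}

\subsection{Boolean Disc RCM}

Let $\mathfrak v:=\mathfrak S_{d-2}/\kappa$ be the volume of the unit ball in $\mathbb R^\kappa$. We use Fermi coordinates about a geodesic through $o$: a point has position $t$ along the geodesic and distance $\varrho$ from it. The volume element is $\mathfrak S_{d-2}\cosh\varrho\,(\sinh\varrho)^{d-2}\,\dd\varrho\,\dd t$, and $B_L(o)=\{\cosh\varrho\cosh t<\cosh L\}$. The intersection of two balls of radius $L$ with centres at distance $r\leq2L$ consists of two copies of $B_L(o)\cap\{t>r/2\}$. Hence
\begin{equation}\label{eq:lens}
\varphi^{\star2}(r)=2\mathfrak v\int_{r/2}^L\Big(\frac{\cosh^2L}{\cosh^2t}-1\Big)^{\kappa/2}\dd t=\frac{2\mathfrak v}\kappa\e^{\kappa(L-r/2)}\left(1+\Ord\big(\e^{-r}+\e^{-(L-r/2)}\big)\right),
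\end{equation}
uniformly for $0\leq r\leq2L$. For the second equality, note that the integrand, extended by zero to $t>L$, is $\e^{\kappa(L-t)}\big(1+\Ord(\e^{-2t}+\min\{1,\e^{-2(L-t)}\})\big)$. We also have
\[
a=\frac{\mathfrak S_{d-1}}{\kappa2^\kappa}\e^{\kappa L}\left(1+\Ord(\e^{-L})\right),\qquad\rho=\int\varphi Q\,\dd\nu=\Ord\big(L\e^{-\kappa L/2}\big).
\]
So $f(r)$ equals $\gamma\e^{-\kappa r/2}$ up to the relative error in \eqref{eq:lens}. In particular $\sigma:=\sup_{r\geq L}f(r)=\Ord(\e^{-\kappa L/2})$.

For $N\geq4$ the truncation $\Psi_N$ still involves infinitely many graphs. In this model, however, only finitely many of them matter at each order.

\begin{lemma}\label{lem:finite}
For every $J>0$ there is an $n_0$ such that $\sum_{n>n_0}|b_n|2^n=\Ord(\e^{-JL})$.
\end{lemma}

\begin{proof}
Let $\alpha=8$. By \eqref{eq:kbound}, it suffices to bound the part of $\sum_r\widehat{\sfb_2\,\sfs^{*r}}(\alpha)$ that comes from graphs with more than $n_0$ vertices. We choose constants $r_0\geq2$, $q_0$ and $n_0$, in that order.

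First consider chains of length $r\geq r_0$. Apply Step~1 of the proof of Proposition~\ref{prop:tail} to the closed intervals, and give each chosen interval of length $l$ a further factor $\rho^{-l/4}$. The total weight of the closed intervals becomes at most $\sum_{m\geq3}M^{4m}\rho^{-m/4}\rho^{m-2}=o(1)$. The chosen intervals have total length at least $r_0/3$, so these chains contribute at most $2\rho^{r_0/12}$.

In a chain of length $r<r_0$, some $V_i$ has more than $n_1:=n_0/r_0$ vertices. Such chains contribute at most $r_0^2(2\alpha)^{r_0}$ times the part of $\widehat\sfs(\alpha)$ that comes from graphs with more than $n_1$ vertices. In such a graph, select a cycle through $x$ and $y$, and let $S$ be its set of $m$ vertices. Split the remaining vertices as $U'\cup U''$ by the exploration of Section~\ref{sec:counting}.

If $m+|U'|\geq q_0$, insert the factor $\rho^{(q_0-m-|U'|)/4}\geq1$ and apply Lemma~\ref{lem:ears} with $\alpha_1=\alpha\rho^{-1/4}$. These graphs contribute at most
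\[
\rho^{q_0/4}\sum_{m\geq3}m\left(\alpha_1\e^{\alpha+1}\right)^m\rho^{m-2}=\Ord\big(\rho^{q_0/4}\big).
\]

Otherwise $S\cup U'$ is a connected set of fewer than $q_0$ vertices, containing $x$ and $y$. By Cayley's formula, the total weight of such sets is bounded in terms of $q_0$. Since $\sfs=1$, each vertex of $U''$ is an interior vertex of an induced path, and so has two non-adjacent neighbours. By \eqref{eq:independent} these lie in $S\cup U'$. Non-adjacent points are at distance at least $L$, so $U''$ lies in a region determined by $S\cup U'$ of $\nu$-measure at most $q_0^2\sigma$. These graphs therefore contribute at most a constant times
\[
\sum_{i>n_1-q_0}\frac{(\alpha q_0^2\sigma)^i}{i!}=\Ord\left(\sigma^{n_1-q_0}\right).
\]
Both $\rho$ and $\sigma$ decay exponentially in $L$, so suitable choices of $r_0$, $q_0$ and $n_0$ make all three bounds $\Ord(\e^{-JL})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Boolean}]
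Let $\mathcal P$ be the class of functions of $L$ that, for every $J$, agree up to $\Ord(\e^{-JL})$ with a finite linear combination of terms $L^j\e^{-qL}$, where $j\in\mathbb N_0$ and $q\in\mathbb Q$. It is an algebra. It contains $1/a$, because $a$ is a constant multiple of $\e^{\kappa L}(1+u)$ with $u\in\mathcal P$ exponentially small.

In the Poincar\'e ball the density of $\mu$ is rational, and the condition $\dist(x,y)<L$ is semialgebraic in $(x,y,\e^L)$. Therefore $a^{|F|-1}I(F)$ is the finite Lebesgue volume of a semialgebraic family of sets with parameter $\e^L$. By the theorem of Comte, Lion and Rolin \cite{CLR00}, such a volume is a polynomial in globally subanalytic functions of the parameter and logarithms of positive such functions. A globally subanalytic function of one variable has a convergent Puiseux expansion at infinity. Hence $I(F)\in\mathcal P$, and $b_n\in\mathcal P$ for every $n$.

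Given $J$, take $n_0$ from Lemma~\ref{lem:finite}. On $|z|\leq2$, the map $z\mapsto1+\sum_{n\leq n_0}b_nz^n$ has Lipschitz constant $\Ord(\rho)$ and differs from $1+\Psi$ by $\Ord(\e^{-JL})$. Iterating it a bounded number of times from $z=1$ gives an element of $\mathcal P$ within $\Ord(\e^{-JL})$ of $a\lc$. So $a\lc\in\mathcal P$. As $a\lc-1$ is exponentially small, this proves \eqref{eq:allorders}.

We turn to the explicit terms. The radial density of $\nu$ is $\kappa\e^{\kappa(r-L)}(1+\Ord(\e^{-2r}+\e^{-L}))$. Integrating $f$ over $r<L$, and $f^2$ over $r<2L$ and over $r<L$, we obtain
\begin{gather*}
\ell_3=2\gamma\e^{-\kappa L/2}\big(1+\Ord(\e^{-L/2})\big),\\
\ell_4=\kappa\gamma^2\e^{-\kappa L}(2L+\Ord(1)),\qquad I(K_4^-)=\kappa\gamma^2\e^{-\kappa L}(L+\Ord(1)).
\end{gather*}
For $K_4$, suppose that $r=\dist(x_1,x_2)$ is the largest of the six distances. Then $x_3$ and $x_4$ lie in $B_r(x_1)\cap B_r(x_2)$, which has volume at most $C\e^{\kappa r/2}$ by \eqref{eq:lens} with $L=r$. Thus
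\[
I(K_4)\leq C'a^{-3}\int_0^L\e^{2\kappa r}\dd r=\Ord(\e^{-\kappa L}).
\]
In \eqref{eq:explicit} the term containing $\psi$ is $\Ord(\sigma\ell_4)$, the error is $\Ord(\rho\ell_4)$, and $\ell_3^2=\Ord(\e^{-\kappa L})$. Since $\frac32\cdot2-\frac72=-\frac12$, this proves \eqref{eq:BooleanSecond}.

For $d=2$ we have $\gamma=4/\pi$, and the above estimate of $\ell_3$ suffices. For $d=3$ we have $\gamma=2$, and \eqref{eq:lens} gives, for $r\leq L$,
\[
f(r)=\frac{\tanh L-\tanh\frac r2-(L-\frac r2)\sech^2L}{\tanh L-L\sech^2L}=\frac{\frac2{\e^r+1}-(4L-2r+\Ord(1))\e^{-2L}}{1+\Ord(L\e^{-2L})}.
\]
Average this against the density proportional to $\sinh^2r$ on $[0,L]$. The mean of $2/(\e^r+1)$ is $4\e^{-L}-4L\e^{-2L}+\Ord(\e^{-2L})$, and the mean of $r$ is $L+\Ord(1)$. So $\ell_3=4\e^{-L}-6L\e^{-2L}+\Ord(\e^{-2L})$, which gives the stated expansion.
\end{proof}

\section{Estimating the \texorpdfstring{$L^p\to L^p$}{Lp to Lp} Thresholds}\label{sec:Lp}

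Fix $p\in(1,2]$, and put $s:=1-1/p$ and $a_p:=\norm\Phi_{p\to p}$. Then $\theta=\kappa(\frac12-s)$. We use half-space coordinates $x=(v,h)\in\mathbb R^\kappa\times\mathbb R$, in which $o=(0,0)$ and
\begin{equation}\label{eq:halfspace}
\dd\mu=\e^{-\kappa h}\,\dd v\,\dd h,\qquad\cosh\dist(x,x')=\cosh(h-h')+\tfrac12\e^{-h-h'}|v-v'|^2.
\end{equation}
By Herz's theorem \cite{Her70}, the operator with a radial kernel $g\geq0$ has $L^p\to L^p$ norm $\int g\,\e^{s\kappa h}\dd\mu$, whether this is finite or not.

Let $X_0=o,X_1,\ldots$ be the Markov chain with transition kernel $a_p^{-1}\varphi(x,y)\e^{s\kappa(h(y)-h(x))}\mu(\dd y)$. The isometries $(v,h)\mapsto(v_0+\e^{h_0}v,h_0+h)$ form a group that acts simply transitively and preserves this kernel. So the chain is a random walk on this group with i.i.d.\ increments, and $\dist(X_i,X_j)$ depends only on the increments $i+1,\ldots,j$. The height changes $\Delta_i:=h(X_i)-h(X_{i-1})$ are also i.i.d.

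\begin{lemma}\label{lem:paths}
With all indices in $\{0,\ldots,n\}$,
\[
\sum_{n\geq1}(\lambda a_p)^n\,\E\prod_{j\geq i+2}\big(1-\tau_\lambda(X_i,X_j)\big)\leq\lambda\norm{\Tcal_\lambda}_{p\to p}\leq\sum_{n\geq1}(\lambda a_p)^n\,\E\prod_i\big(1-\varphi(X_i,X_{i+2})\big).
\]
\end{lemma}

\begin{proof}
On a shortest path $x_0,\ldots,x_n$ from $o$ to $y$, no $x_i$ is adjacent to $x_{i+2}$. So $\tau_\lambda(o,y)$ is at most the expected number of paths with this property. Mecke's formula and Herz's theorem give the upper bound.

Call a path \emph{forced} if, whenever $j\geq i+2$, the vertices $x_i$ and $x_j$ are disconnected after the other vertices of the path are deleted. Every path from $o$ to $y$ visits all the vertices of a forced path, and forced paths are induced. Hence there is at most one forced path from $o$ to $y$, and $\tau_\lambda(o,y)$ is at least the expected number of them. With $x_0,\ldots,x_n$ added to $\xi$, the required disconnections are decreasing events of probabilities $1-\tau_\lambda(x_i,x_j)$, and they are independent of the edges of the path. The FKG inequality for the RCM (see \cite{HHLM19}) gives the lower bound.
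\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lp}]
Lemma~\ref{lem:paths} gives $a_p\lambda_{p\to p}\geq1$.

For the upper bound fix $M>0$. By hypothesis, $\dist(o,X_1)\to\infty$ in probability. Given that this distance is $r$, \eqref{eq:halfspace} shows that $\Delta_1$ has density proportional to
\[
\e^{-\theta h}\left(1-\cosh h/\cosh r\right)^{\kappa/2-1}\quad\text{on }(-r,r).
\]
As $r\to\infty$ this converges locally uniformly to $\e^{-\theta h}$, which is not integrable on $\mathbb R$. Hence $\Pb(|\Delta_1|\leq M)\to0$. The same formula gives $\Pb(\Delta_1>M)\leq\e^{-2\theta M}\Pb(\Delta_1<-M)$. Therefore
\begin{equation}\label{eq:down}
\liminf_{L\to\infty}\Pb(\Delta_1<-M)\geq\left(1+\e^{-2\theta M}\right)^{-1}.
\end{equation}

Fix $z>0$ and let $\lambda=z/a_p$. Let $Y_n$ be the number of $n$-step paths from $o$ to $y$ in $\xi^{o,y}$ along which $h$ drops by more than $M$ at every step. The expected number of neighbours of a point that lie more than $M$ above it is
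\[
\lambda\int_{h>M}\varphi\,\dd\mu\leq\delta:=z\e^{-s\kappa M}.
\]
Given one such path, consider a second one with exactly $k$ vertices not on the first. There are at most $\binom{n-1}k^2$ ways to choose the indices of these new vertices and the set of shared vertices. The order of the shared vertices is fixed by their heights. For each new vertex keep only the edge to its successor, and integrate over the new vertices from the highest to the lowest. Each contributes at most $\delta$. So
\[
\E Y_n^2\leq\E Y_n\sum_k\binom{n-1}k^2\delta^k\leq(1+\sqrt\delta)^{2n}\,\E Y_n,
\]
and $\tau_\lambda(o,y)\geq(1+\sqrt\delta)^{-2n}\E Y_n$ by the Cauchy--Schwarz inequality. Integrating against $\e^{s\kappa h(y)}\mu(\dd y)$ gives
\[
\lambda\norm{\Tcal_\lambda}_{p\to p}\geq\Big(\frac{z\,\Pb(\Delta_1<-M)}{(1+\sqrt\delta)^2}\Big)^n\qquad\text{for all }n.
\]
Suppose that $z>1$ and $p<2$, or that $z>2$ and $p=2$. By \eqref{eq:down}, the ratio exceeds $1$ if first $M$ and then $L$ is taken large. The norm is then infinite.
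\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BooleanLp}]
The case $p=1$ follows from Theorem~\ref{thm:Boolean} and Lemma~\ref{lem:subcritical}. Let $p>1$. By \eqref{eq:halfspace},
\[
W(r):=\int_{B_r(o)}\e^{s\kappa h}\dd\mu=\mathfrak v\int_{-r}^r(2\cosh r-2\cosh h)^{\kappa/2}\e^{-\theta h}\,\dd h,
\]
and $a_p=W(L)$. As $r\to\infty$, with $\mathrm B$ the beta function,
\begin{equation}\label{eq:W}
W(r)\sim\begin{cases}\mathfrak v\,\mathrm B(\theta,1+\kappa/2)\,\e^{\kappa r/p}&\colon p<2,\\2\mathfrak v\,r\,\e^{\kappa r/2}&\colon p=2.\end{cases}
\end{equation}
Let $E_i$ be the event that $\dist(X_i,X_{i+2})<L$.

\emph{Step 1: $p=2$.} By Proposition~\ref{prop:Lp}, we only need a lower bound. Suppose that $x=(v,h)$ and $x'=(v',h')$ lie in $B_L(o)$, with $2\leq h'\leq h$. Then $h<L$, and both $|v|^2$ and $|v'|^2$ are at most $2\e^h\cosh L$. Since $5\e^{-2}<1$, for large $L$ we have
\[
\cosh\dist(x,x')\leq\cosh(L-2)+4\e^{-2}\cosh L<\cosh L.
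\]
So $E_i$ occurs whenever $\Delta_{i+1}\leq-2$ and $\Delta_{i+2}\geq2$.

Label a step down, flat or up according as $\Delta\leq-2$, $|\Delta|<2$ or $\Delta\geq2$. As $\theta=0$, the probabilities of these labels tend to $\frac12$, $0$ and $\frac12$. The probability that no down step is immediately followed by an up step is computed from powers of a $3\times3$ transfer matrix, which converges to
\[
\begin{pmatrix}\frac12&0&0\\\frac12&0&\frac12\\\frac12&0&\frac12\end{pmatrix}.
\]
This limit has spectral radius $\frac12$. The upper bound in Lemma~\ref{lem:paths} therefore gives $\liminf a_2\lambda_{2\to2}\geq2$. Together with \eqref{eq:W}, this proves the case $p=2$.

\emph{Step 2: the shortcut probability.} From now on $1<p<2$ and $\varepsilon:=\e^{-\theta L}$. By \eqref{eq:W} and integration by parts, $\int_0^L\e^{-\kappa r/2}\dd W(r)\sim\frac\kappa{p\theta}\e^{-\kappa L/2}a_p$. With \eqref{eq:lens} this gives
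\begin{equation}\label{eq:zeta}
\zeta:=\Pb(E_0)=a_p^{-2}\int_0^L\varphi^{\star2}\,\dd W\sim\frac{2\mathfrak v\,\e^{\kappa L/2}}{p\theta\,a_p}\sim\frac{2\varepsilon}{p\theta\,\mathrm B(\theta,1+\kappa/2)}.
\end{equation}
The last expression is the correction in \eqref{eq:BooleanLp}. So we must show that $a_p\lambda_{p\to p}=1+(1+o(1))\zeta$.

\emph{Step 3: the lower bound.} We first show that $\Pb(E_0\cap E_1)=o(\zeta)$. Fix $p'\in(p,2)$ and let $u:=s/(1-1/p')\in(0,1)$. Condition on $X_0,X_1,X_2$, and let $r=\dist(X_1,X_2)$. The event $E_1$ requires $X_3\in B_L(X_1)\cap B_L(X_2)$. By H\"older's inequality, \eqref{eq:W} and \eqref{eq:Q}, its conditional probability is at most
\[
a_p^{-1}\,(af(r))^{1-u}\,a_{p'}^u\leq CQ(r)^{1-u}.
\]
This is small for large $r$, uniformly in $L$. For fixed $R$ we also have $\Pb(\dist(X_1,X_2)\leq R)=W(R)/a_p=o(\zeta)$. The claim follows.

The events $E_i$ and $E_j$ are independent when $|i-j|\geq2$. Fix $l\geq2$. By Bonferroni's inequality, $\Pb(E_0\cup\ldots\cup E_{l-2})=(l-1-o(1))\zeta$. This event depends only on the first $l$ increments. So the $n$th expectation in the upper bound of Lemma~\ref{lem:paths} is at most $(1-(l-1-o(1))\zeta)^{\lfloor n/l\rfloor}$. Hence
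\[
a_p\lambda_{p\to p}\geq1+\left(1-l^{-1}-o(1)\right)\zeta,
\]
and $l$ is arbitrary.

\emph{Step 4: the upper bound.} The following estimates are uniform in $\lambda\leq2/a_p$. We have $a/a_p^2=\Ord(\varepsilon^2)$ and $a\rho/a_p=\Ord(L\varepsilon)$. By \eqref{eq:Q},
\[
a_p^{-k}\varphi^{\star k}\leq C\varepsilon^2(CL\varepsilon)^{k-2}Q\qquad(k\geq2).
\]
For $r\geq L$ it follows that $\tau_\lambda(r)\leq\sum_{k\geq2}\lambda^{k-1}\varphi^{\star k}(r)\leq Ca_p\varepsilon^2Q(r)$. For $r<L$ we have $\tau_\lambda(r)=1$. Since $1<p<2$, \eqref{eq:W} gives
\[
\varepsilon^2\int_0^LQ\,\dd W=\Ord(L\varepsilon),\qquad a_p\varepsilon^4\int_L^\infty Q^2\,\dd W=\Ord(L^2\varepsilon^2).
\]
Therefore $\zeta_k:=\E\tau_\lambda(X_0,X_k)=a_p^{-k}\int\varphi^{\star k}\tau_\lambda\,\dd W$ satisfies
\begin{equation}\label{eq:zetak}
\zeta_2=\zeta+\Ord(L^2\varepsilon^2),\qquad\zeta_k\leq(CL\varepsilon)^{k-1}\quad(k\geq3).
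\end{equation}

Let $U_{ij}$ be independent uniform variables on $[0,1]$, and let $A_{ij}:=\{U_{ij}\leq\tau_\lambda(X_i,X_j)\}$ for $j\geq i+2$. The $n$th expectation in the lower bound of Lemma~\ref{lem:paths} is the probability that no $A_{ij}$ with $j\leq n$ occurs. The event $A_{ij}$ has probability $\zeta_{j-i}$, and it is independent of the family of events that share no increment with it.

Fix $\delta>0$ and put $y_k:=(1+\delta)^k\zeta_k$. By \eqref{eq:zetak}, $\Sigma:=\sum_{k\geq2}ky_k\to0$. Assign the number $y_{j-i}$ to $A_{ij}$. The numbers assigned to the events that use any one increment sum to at most $\Sigma$, and for large $L$ we have $\zeta_k\leq y_k(1-\Sigma)^k$ for all $k$. This verifies the hypothesis of the general Lov\'asz local lemma \cite[Lemma~5.1.1]{AloSpe}. The probability in question is thus at least
\[
\prod_{\substack{0\leq i,j\leq n\\j\geq i+2}}(1-y_{j-i})\geq\Big(1-\sum_{k\geq2}y_k\Big)^n=\Big(1-\big((1+\delta)^2+o(1)\big)\zeta\Big)^n.
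\]
Lemma~\ref{lem:paths} now gives $a_p\lambda_{p\to p}\leq1+((1+\delta)^2+o(1))\zeta$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
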